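\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\Sh}{\mathbf{\Sigma}}
\newcommand{\Th}{\mathbf{\Theta}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\tr}{tr}
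\DeclareMathOperator{\FI}{FI}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[Regularity over multivariate exterior algebras]{Regularity of $\GL$-equivariant modules over multivariate exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $\GL$-equivariant modules over the exterior algebra on $d$ copies of the standard representation, in any characteristic. We bound the Castelnuovo--Mumford regularity of such a module explicitly from the first $d+1$ terms of its resolution, and show that $d$ terms do not suffice. Previously, finiteness in positive characteristic was known for $d=1$, and the best result in characteristic zero used $\lfloor d^2/4\rfloor+2$ terms. We also prove an effective shift theorem.
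\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
In the presence of a large symmetry group, an infinite resolution is often controlled by its first few terms. The model result is due to Church--Ellenberg \cite{CE}, who bounded the regularity of an $\FI$-module by the degrees of its generators and relations. In characteristic zero, Sam--Snowden extended this to $\GL$-equivariant modules over the polynomial ring on $d$ copies of the standard representation. They proved that finitely generated modules have finite regularity \cite{SSgl}, and that regularity is bounded in terms of the first $\lfloor d^2/4\rfloor+2$ terms of the resolution \cite{SSreg}.

In positive characteristic, Frobenius powers of ideals make these statements false for the polynomial ring. Ganapathy \cite[Theorem~1.1]{G1} showed that finite regularity does hold for the \emph{exterior} algebra on one copy of the standard representation, and he suggested that the exterior algebra on several copies should also behave as it does in characteristic zero. We prove this for regularity, in a form that is new in characteristic zero as well.

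Let $k$ be an algebraically closed field of arbitrary characteristic, let $\bV=\bigcup k^n$ be the standard representation of $\GL=\bigcup\GL_n(k)$, and let $E$ be a vector space of dimension $d\ge1$. Put $A=\lw(E\otimes\bV)$. An \emph{$A$-module} is a module over $A$ in the category of polynomial representations of $\GL$. We write $t_i(M)$ for the top degree of $\Tor_i^A(k,M)$, and set
\[
\reg_n(M)=\sup_{i\le n}\,(t_i(M)-i),\qquad \reg(M)=\sup_n\,\reg_n(M).
\]

\begin{theorem}\label{thm:main}
Let $M$ be an $A$-module, not necessarily finitely generated, with $\reg_d(M)\le N$ for some $N\in\bN$. Then
\[
\reg(M)\le (N+4)^{2^d}.
\]
In particular, finitely generated $A$-modules have finite regularity. On the other hand, no function of $t_0,\ldots,t_{d-1}$ bounds the regularity, even for $A$-modules of finite length.
\end{theorem}

\begin{remark}
In characteristic zero, $A$-modules are equivalent to $\Sym(E\otimes\bV)$-modules, and to $\FI_d$-modules, by functors that preserve each $t_i$ (see \cite[Section~7]{SStca} and \cite[Section~2.1]{SSreg}). Sam--Snowden ask whether their number of terms is optimal, and they ask for an explicit bound \cite[Section~1.3]{SSreg}. Theorem~\ref{thm:main} answers both questions. The optimal number is $d+1$, which is smaller than theirs for all $d\ge4$.
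\end{remark}

We do not expect the function in Theorem~\ref{thm:main} to be sharp. It can be replaced by a linear one in characteristic zero, or in any characteristic if more terms are allowed.

\begin{theorem}\label{thm:linear}
Let $M$ be a nonzero $A$-module and write $t_i=t_i(M)$.
\begin{enumerate}[label=(\alph*)]
\item If $k$ has characteristic zero, then $\reg(M)\le t_0+d\max(t_0,\ldots,t_d)$.
\item In any characteristic, if $M$ is finitely generated, then
\[
\reg(M)\le \reg_{d^2+t_0}(M)+d^2\quad\text{and}\quad \reg(M)\le\reg_{d^2}(M)+d^2(t_0+1)-1.
\]
\end{enumerate}
\end{theorem}

Here is the idea behind Theorem~\ref{thm:main}. The argument in \cite{G1} rests on the fact that high Schur derivatives $\Sh^n(M)$ are flat. This fails when $d\ge2$: for $0\ne e\in E$, every Schur derivative of $A/(e\otimes\bV)$ is a sum of copies of $A/(e\otimes\bV)$. We work instead with the alternating quotient $\Th_j$ of $\Sh^j$. The sum $\bigoplus_j\Th_jM$ is a module over $\Sym(E)$, a polynomial ring in only $d$ variables, and this is why $d+1$ terms suffice. Using its \v{C}ech complex, we split $M$ into a torsion complex and a part controlled by the case $d-1$. In positive characteristic $\Th_j$ is not exact, and its vanishing on a representation need not pass to composition factors. We get around this by looking only at simple \emph{quotients} of homology modules, where self-duality forces $\Th_j$ to be nonzero (Section~\ref{ss:torsion}).

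\subsection{Additional results on \texorpdfstring{$A$}{A}-modules}
Let $M$ be finitely generated.
\begin{itemize}
\item The local cohomology $\rR^i\Gamma(M)$ has finite length and vanishes in degrees above $\reg(M)-i$. For $n>\reg(M)$, all local cohomology of $\Sh^n(M)$ vanishes (Theorem~\ref{thm:shift}). For $d=1$, this makes the shift theorem of \cite{G1} effective.
\item For $d=1$, we lower the bound $t_0+t_1$ of \cite[Remark~5.7]{G1} to the sharp value $t_0+t_1-1$. We also prove the Nagpal--Sam--Snowden formula \cite{NSS} in positive characteristic, as asked in \cite[Section~1.1]{G1} (Corollary~\ref{cor:done}).
\item The partitions occurring in the minimal projective resolution of $M$ have a bounded number of boxes below row $d$ (Theorem~\ref{thm:tail}).
\end{itemize}

\subsection{Relation to other work}
\subsubsection{$\GL$-algebras}
The closest results are those of \cite{G1} and \cite{SSreg}. Ganapathy's later papers treat $\Sym(\bV)$ \cite{G2}, the divided power algebra \cite{G3}, and generic categories \cite{G4}. We know of no earlier proof of finite regularity for $d\ge2$ in positive characteristic. The invariant $\reg_n$ and the idea of counting boxes below a given row are taken from \cite{SSreg}. Stratifying by rank, and constructing modules from sheaves on Grassmannians, are ideas of \cite{SSgl}.

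\subsubsection{$\FI$-modules and their relatives}
Gan--Li \cite{GL} proved that finitely generated $\FI_d$-modules over noetherian rings have finite regularity. In characteristic $p$, this sees only the multilinear weight spaces of an $A$-module, and so misses Frobenius twists. We do not claim a bound for $\FI_d$-modules in characteristic $p$. The functor $\Th_j$ is modelled on the coinvariants used by Church--Ellenberg--Farb \cite{CEF} to define stability degree. The induction on $t_0$ in Section~\ref{ss:rank} follows \cite{CE}.

\subsubsection{Rank varieties}
Section~\ref{ss:rank} uses the Bernstein--Gelfand--Gelfand complex of a module over a finite exterior algebra. The study of its fibers is the rank variety method of Aramova--Avramov--Herzog \cite{AAH}.

\subsection{Outline}
Section~\ref{s:bg} states the results we quote. Section~\ref{s:basic} treats noetherianity, resolutions, and the passage from $d$ to $d-1$. Theorem~\ref{thm:main} is proved in Section~\ref{s:main}. Section~\ref{s:linear} contains Theorem~\ref{thm:linear} and the results on local cohomology. A reader who only wants finiteness of regularity can go from Section~\ref{ss:res} to Section~\ref{ss:rank}, which gives an independent proof.

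\subsection{Notation}
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$e_1,\ldots,e_d$] a basis of $E$; we put $[d]=\{1,\ldots,d\}$
\item[$\fm$] the ideal of positive degree elements of $A$
\item[$S$] the polynomial ring $\Sym(E)$, with trivial $\GL$-action
\item[$L_\lambda$] the irreducible representation of highest weight $\lambda$
\item[$\deg W$] the top degree of $W$, with $\deg 0=-\infty$
\item[$\tau_r(\alpha)$] the sum $\alpha_{r+1}+\alpha_{r+2}+\cdots$, for a weight $\alpha$
\item[$\Div^\alpha$] $\bigotimes_i\Div^{\alpha_i}(\bV)$; likewise $\Sym^\alpha$ and $\lw^\alpha$
\end{description}

\section{Background}\label{s:bg}
\subsection{Polynomial representations}
We identify a polynomial representation $W$ with the corresponding strict polynomial functor, and write $W(k^n)$ for its value on $k^n$. For $\alpha\in\bN^j$, let $\Sh_\alpha W$ be the part of $W(k^j\oplus\bV)$ of weight $\alpha$ in the basis $y_1,\ldots,y_j$ of $k^j$. These exact functors are composites of the Hasse--Schur derivatives of \cite{G2}. The Schur derivative is $\Sh=\Sh_{(1)}$, so $\Sh^j=\Sh_{(1^j)}$.

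We use the following standard facts; see \cite{Green}, \cite[Section~2]{FS} and \cite[Chapter~II.4]{Jantzen}.
\begin{enumerate}[label=(P\arabic*)]
\item The representations of a given degree are the modules over a finite-dimensional algebra. The space $\Hom(\Div^\alpha,W)$ is the weight space $W_\alpha$. The $\Div^\alpha$ are projective generators and the $\Sym^\alpha$ are injective cogenerators. The projective cover of $L_\lambda$ is a summand of $\Div^\lambda$. Each weight $\alpha$ of $L_\lambda$ satisfies $\tau_r(\lambda)\le\tau_r(\alpha)$ for all $r$.
\item Finite length representations have an exact duality $W\mapsto W^\#$ that commutes with tensor products and fixes each $L_\lambda$, in particular each $\lw^j$.
\item There is an adjunction $\Hom(\Sh_\alpha W,W')=\Hom(W,\Sym^\alpha\otimes W')$.
\item We have $\Ext^i(\lw^\alpha\otimes\Div^\beta,\lw^\gamma\otimes\Sym^\delta)=0$ for $i>0$, because the first argument has a Weyl filtration and the second has a good filtration.
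\end{enumerate}

\subsection{Modules over exterior algebras}
The projective $A$-modules are the modules $A\otimes W$ with $W$ projective. We regard a representation as an $A$-module killed by $\fm$. For a subspace $U\subset E$, the quotient $A_U=A/(U\otimes\bV)=\lw(E/U\otimes\bV)$ has the \emph{Cartan resolution} $A\otimes\Div^\bullet(U\otimes\bV)$. This is a projective resolution, since $\Div^n(U\otimes\bV)$ is the sum of the $\Div^\alpha$ with $\alpha\in\bN^{\dim U}$ and $|\alpha|=n$.

If $M$ is an $A$-module, then so is $\Sh_\alpha M$, through the inclusion $A\subset A(k^j\oplus\bV)$. We have
\begin{equation}\label{eq:leibniz}
\Sh_\alpha(A\otimes W)=\bigoplus_{\beta+\gamma=\alpha}A\otimes\lw^\beta(E)\otimes\Sh_\gamma W .
\end{equation}
If $W$ is projective, then $\Sh_\gamma W$ is projective of degree at most $\deg W-|\gamma|$.

Let $\Gamma(M)$ be the submodule of elements killed by a power of $\fm$. We quote the following results on the case $d=1$.

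\begin{theorem}[Ganapathy]\label{thm:G}
Assume $k$ has positive characteristic. Let $M$ be a finitely generated module over $R=\lw(\bV)$.
\begin{enumerate}[label=(\alph*)]
\item The module $\Sh^n(M)$ is flat for $n\gg0$.
\item $M$ is flat if and only if $\Tor_1^R(k,M)=0$, if and only if $\rR\Gamma(M)=0$.
\item There is a distinguished triangle $\rR\Gamma(M)\to M\to F^\bullet\to$, where $F^\bullet$ is a bounded complex of flat modules with $t_0(F^i)\le t_0(M)-i$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~1.2]{G1} and part (b) is \cite[Propositions~2.4 and~5.11]{G1}. Part (c) is \cite[Theorem~5.1]{G1}, combined with (b) and the fact, also proved there, that torsion modules are $\Gamma$-acyclic. Part (a) holds in characteristic zero by Nagpal's theorem for $\FI$-modules \cite{Nagpal}. Parts (b) and (c) are used only in Corollary~\ref{cor:done}.

\section{Basic results on \texorpdfstring{$A$}{A}-modules}\label{s:basic}
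\subsection{Noetherianity}
The following is a routine application of the Gr\"obner method of \cite{SSgrob}.

\begin{proposition}\label{prop:noeth}
Finitely generated $A$-modules are noetherian. In particular, $t_i(M)<\infty$ for all $i$ when $M$ is finitely generated.
\end{proposition}
\begin{proof}
Since $\Div^\alpha\subset\bV^{\otimes|\alpha|}$, it is enough to treat $P=A\otimes\bV^{\otimes n}$. Let $v_1,\ldots,v_m$ be the basis of $k^m$. Encode a monomial of $P(k^m)$ by a word of length $m$ in the alphabet $2^{[d]}\times2^{[n]}$. The $i$th letter records which $e_a\otimes v_i$ divide the monomial, and which tensor slots contain $v_i$. The words that occur are those whose second components partition $[n]$. Order words of equal length lexicographically. For a submodule $N$, let $\init(N)$ be the set of leading words of nonzero elements of the spaces $N(k^m)$.

Suppose $w\in\init(N)$ is a subsequence of a word $w'$ that occurs. The extra letters have empty second component. So we can insert them by relabelling the indices and multiplying by a monomial in the unused ones. This operation kills no monomial and preserves the order, so $w'\in\init(N)$. By Higman's lemma, the sets $\init(N)$ satisfy the ascending chain condition. So do the submodules, as $\dim N(k^m)$ is the number of words of length $m$ in $\init(N)$.
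\end{proof}

\subsection{Regularity and tails}\label{ss:res}
In this subsection $d=0$ is allowed. Unless stated otherwise, a \emph{complex} is a chain complex $C$ of $A$-modules with $C_i=0$ for $i\ll0$, and $C[a]_i=C_{i-a}$. We write $C\to\tr_{\le i}C$ for the truncation that keeps the homology of index at most $i$. We define $t_i$, $\reg_n$ and $\reg$ for complexes using $k\otimes_A^{\rL}C$, with negative $i$ allowed. Thus $\reg_n(C[-a])=\reg_{n+a}(C)+a$. We also put
\[
\tail_r(C)=\sup\{\tau_r(\lambda):\Ext^i_A(C,L_\lambda)\ne0\text{ for some }i\}.
\]

By (P1) and Nakayama's lemma, every $A$-module has a projective cover. As usual, one can then split a contractible summand off any projective resolution of $C$ to obtain a \emph{minimal} one. This is a resolution $A\otimes W_\bullet$ with $\Ext^i_A(C,L_\lambda)=\Hom(W_i,L_\lambda)$ for all $i$ and $\lambda$.

\begin{lemma}\label{lem:res}
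Let $C$ be a complex.
\begin{enumerate}[label=(\alph*)]
\item $\reg_n(C)=\sup\{|\lambda|-i: i\le n,\ \Ext^i_A(C,L_\lambda)\ne0\}$.
\item $\reg_n(C)\le b$ if and only if $C$ has a projective resolution $P$ with $P_i$ generated in degrees $\le b+i$ for all $i\le n$.
\item $\tail_r(C)\le b$ if and only if $C$ has a resolution by summands of sums of modules $A\otimes\Div^\alpha$ with $\tau_r(\alpha)\le b$. In particular, $C$ is acyclic if $\tail_r(C)<0$.
\end{enumerate}
In (b) and (c), one may take the minimal resolution.
\end{lemma}
\begin{proof}
Let $K$ be the degree $m$ part of $k\otimes^{\rL}_AC$. Then $\Ext^i_A(C,L_\lambda)=\Ext^i(K,L_\lambda)$ when $|\lambda|=m$. The least $i$ for which one of these groups is nonzero is the least $i$ with $H_i(K)\ne0$. This gives (a). The other parts follow from (a), (P1), and the existence of minimal resolutions.
\end{proof}

Upper bounds on these invariants pass to direct summands and to extensions.

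\begin{lemma}\label{lem:bounded}
Let $Y$ be a complex with $H_i(Y)=0$ for $i>0$ and $\deg H_i(Y)\le g+i$ for $i\le0$. Then $\reg(Y)\le g$ and $\tail_d(Y)\le g$.
\end{lemma}
\begin{proof}
By a finite d\'evissage we may assume $Y=W[i]$, where $W$ is a representation of a single degree $m\le g+i\le g$. Tensor a projective resolution of the representation $W$ with the Cartan resolution of $k$, and apply Lemma~\ref{lem:res}.
\end{proof}

\subsection{The infinite shift}
For $e\in E$, define the natural $A$-linear map
\[
\iota_e\colon M\to\Sh M,\qquad m\mapsto(-1)^{\deg m}(e\otimes y)m,
\]
where $y$ is the new basis vector. For $e\ne0$, let $\Sh^\infty_eM$ be the colimit of $M\to\Sh M\to\Sh^2M\to\cdots$, where each arrow is the map $\iota_e$ of its source. The functor $\Sh^\infty_e$ is exact and commutes with colimits. It lets us remove one copy of $\bV$ from $A$.

\begin{proposition}\label{prop:infshift}
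The functor $\Sh_e^\infty$ preserves projectives. Given an $A$-module $M$, let $\overline M=A'\otimes_A\Sh^\infty_eM$, regarded as a module over $A'=A_{ke}$. Then for all $i$, $\lambda$ and $n$,
\[
\Ext^i_A(\Sh^\infty_eM,L_\lambda)=\Ext^i_{A'}(\overline M,L_\lambda)\quad\text{and}\quad\reg_n(\overline M)\le\reg_n(M).
\]
\end{proposition}
\begin{proof}
Let $W$ be projective. By \eqref{eq:leibniz}, we have $\Sh(A\otimes W)=A\otimes((E\otimes W)\oplus\Sh W)$, and $\iota_e$ is induced by the split injection $w\mapsto\pm e\otimes w$. Hence $\Sh^\infty_e(A\otimes W)=A\otimes W'$ with $W'$ projective and $\deg W'\le\deg W$. Therefore $\reg_n(\Sh^\infty_eM)\le\reg_n(M)$.

Let $R=\lw(ke\otimes\bV)$. The module $M$ is the filtered union of its finitely generated $R$-submodules. So Theorem~\ref{thm:G}(a) gives $\Tor_i^R(k,\Sh^\infty_eM)=0$ for $i>0$. Projective $A$-modules are flat over $R$. Thus the functor $A'\otimes_A-=k\otimes_R-$ takes a projective resolution of $\Sh^\infty_eM$ to one of $\overline M$. This proves the equality, and the inequality follows by Lemma~\ref{lem:res}(a).
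\end{proof}

\section{The Regularity Theorem}\label{s:main}
\subsection{The alternating derivative}
Let $W$ be a representation. For $1\le a<j$, define
\[
\partial_a\colon\Sh_{(1^{a-1},2,1^{j-a-1})}W\to\Sh^jW
\]
by substituting $y_a+y_{a+1}$ for the variable of weight two, renumbering the later variables, and keeping the multilinear part. Let $\Th_jW$ be the quotient of $\Sh^jW$ by the images of the $\partial_a$, and put $\Th W=\bigoplus_{j\ge0}\Th_jW$. Note that $\Th_0W=W$, and that $\Th_jW=0$ for $j>\deg W$.

\begin{lemma}\label{lem:theta}
The functors $\Th_j$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Th_j$ is left adjoint to $\lw^j\otimes-$, and hence is right exact.
\item Permutations of $y_1,\ldots,y_j$ act on $\Th_jW$ by their sign, and $\Th(W\otimes W')\cong\Th W\otimes\Th W'$.
\item $\Th_j\Div^\alpha=\bigoplus_J\Div^{\alpha-1_J}$, where $J$ runs over the $j$-element subsets of the support of $\alpha$ and $1_J$ is the indicator vector.
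\item If $W$ is the representation underlying a projective $A$-module, then $\rL_i\Th_j(W)=0$ for $i>0$.
\item If a simple representation $L$ is a quotient of some $\lw^j\otimes W$, then $\Th_jL\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Under (P3), the map $\partial_a$ corresponds to the multiplication map from $\bV^{\otimes j}$ to $\Sym^{(1^{a-1},2,1^{j-a-1})}$. In every characteristic, the common kernel of these maps is $\lw^j$.

(b) Let $\sigma$ swap $y_a$ and $y_{a+1}$. For $w\in\Sh^jW$ we have $w+\sigma w=\partial_a(w|_{y_a=y_{a+1}})$, which proves the first claim. Define $\Th_iW\otimes\Th_{j-i}W'\to\Th_j(W\otimes W')$ by giving the first $i$ variables to $W$ and the rest to $W'$. To construct the inverse, write
\[
\Sh^j(W\otimes W')=\bigoplus_{J\subset[j]}\Sh^{|J|}W\otimes\Sh^{j-|J|}W',
\]
and project the summand indexed by $J$ with the sign of the corresponding shuffle. We must check that this kills the image of $\partial_a$. If the weight two variable lies in one tensor factor, we get a relation in that factor. Otherwise we get the same element in two summands whose signs are opposite.

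(c) The maps $\partial_a$ are bijective for $\Div^n$. So $\Th_1\Div^n=\Div^{n-1}$ and $\Th_j\Div^n=0$ for $j\ge2$. Now use (b).

(d) By (a), we have $\Hom(\rL_i\Th_j(W),\Sym^\delta)=\Ext^i(W,\lw^j\otimes\Sym^\delta)$. This vanishes for $i>0$ by (P4), since $W$ is a summand of a sum of representations $\lw^\alpha\otimes\Div^\beta$.

(e) We may assume $W$ has finite length. By (P2), $L$ embeds in $\lw^j\otimes W^\#$. Now use (a).
\end{proof}

Let $M$ be an $A$-module. The maps $\partial_a$ are $A$-linear, so $\Th_jM$ is an $A$-module. Let $\pi\colon\Sh\Th_jM\to\Th_{j+1}M$ be the quotient map that names the new variable $y_{j+1}$. We let $e\in E$ act on $\Th M$ by $\pi\circ\iota_e$. For $I\subset[d]$, put $e_I=\prod_{a\in I}e_a\in S$.

\begin{proposition}\label{prop:smodule}
This action makes $\Th M$ a graded $S$-module in the category of $A$-modules, with $\Th_jM$ in $S$-degree $j$. Moreover:
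\begin{enumerate}[label=(\alph*)]
\item $\Th(A\otimes W)\cong S\otimes A\otimes\Th W$.
\item There is a natural $S$-linear isomorphism $\Sh^\infty_e\Th M\cong\Th\Sh^\infty_eM$.
\item If $a\in I$, then $(\Th M)[e_I^{-1}]$ is a graded direct summand of $(\Th\Sh^\infty_{e_a}M)[e_I^{-1}]$, naturally in $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
The commutator of $e'$ and $e$ sends the class of $m\in\Sh^jM$ to that of
\[
(e'\otimes y_{j+2})(e\otimes y_{j+1})m+(e'\otimes y_{j+1})(e\otimes y_{j+2})m.
\]
This element is $\partial_{j+1}\big((e'\otimes y_{j+1})(e\otimes y_{j+1})m\big)$, so $S$ acts.

(a) We have $\Sh^jA=A\otimes E^{\otimes j}$, and the $\partial_a$ impose commutativity on $E^{\otimes j}$. So $\Th A=S\otimes A$. The multiplication map $S\otimes A\otimes\Th W\to\Th(A\otimes W)$ agrees with the isomorphism of Lemma~\ref{lem:theta}(b), up to a sign on each homogeneous piece.

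(b) The modules $\Sh^n\Th_jM$ and $\Th_j\Sh^nM$ are the same quotient of the part of $M(k^j\oplus k^n\oplus\bV)$ that is multilinear in the new variables $y_1,\ldots,y_j,z_1,\ldots,z_n$. Consider elements of degree $v$ in $\bV$. On the two modules, $e'\in E$ acts by $e'\otimes y_{j+1}$ with signs $(-1)^{v+n}$ and $(-1)^v$ respectively. The transition maps are given by $e\otimes z_{n+1}$ with signs $(-1)^v$ and $(-1)^{v+j}$ respectively. So multiplication by $(-1)^{nj}$ respects both structures.

(c) The map $\pi$ is $S$-linear. Indeed, $\pi\circ\Sh(e')$ and $e'\circ\pi$ differ by a sign and a swap of $y_{j+1}$ and $y_{j+2}$, and these cancel by Lemma~\ref{lem:theta}(b). Hence $\pi$ extends to $Q=(\Th M)[e_I^{-1}]$, and $\rho=e_a^{-1}\pi\colon\Sh Q\to Q$ is a retraction of $\iota_{e_a}$ that preserves $S$-degree. Define $\rho_n\colon\Sh^nQ\to Q$ by $\rho_0=\mathrm{id}$ and $\rho_{n+1}=\rho\circ\Sh(\rho_n)$. Naturality of $\iota_{e_a}$ gives $\rho_{n+1}\circ\iota_{e_a}=\rho\circ\iota_{e_a}\circ\rho_n=\rho_n$. So the $\rho_n$ define a retraction of $Q\to\Sh^\infty_{e_a}Q$. Now apply (b).
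\end{proof}

\subsection{The \v{C}ech functor}
Let $P$ be a complex of projective $A$-modules. Let $\check C(P)$ be the total complex of
\[
\Th P\to\bigoplus_{|I|=1}(\Th P)[e_I^{-1}]\to\cdots\to(\Th P)[e_{[d]}^{-1}],
\]
in which the term indexed by $I$ is shifted by $[-|I|]$. The corresponding complex for $S$ has only one cohomology module, namely $D=H^d_{S_+}(S)$, and $D$ lives in degrees $\le-d$. The terms of $\Th P$ are free over $S$ by Proposition~\ref{prop:smodule}(a). So there is a quasi-isomorphism
\begin{equation}\label{eq:cech}
\check C(P)\to(D\otimes_S\Th P)[-d].
\end{equation}

Let $\Xi P$ and $\Xi_IP$ be the parts of $\check C(P)$ and $(\Th P)[e_I^{-1}]$ of $S$-degree zero. There is a surjection $\Xi P\to P$, whose kernel is filtered by the complexes $\Xi_IP[-|I|]$ with $I\neq\varnothing$. The functors $\Xi$ and $\Xi_I$ preserve homotopy equivalences. They commute with $\Sh^\infty_e$ by Proposition~\ref{prop:smodule}(b).

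\begin{lemma}\label{lem:xi}
The complexes $\Xi_IP$ and $\Xi P$ consist of projectives. Neither functor increases $\reg$ or $\tail_{d-1}$, and $\tail_{d-1}(\Xi P)\le\tail_{d-1}(P)-1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:smodule}(a) and Lemma~\ref{lem:theta}(c), the module $\Xi_I(A\otimes\Div^\alpha)$ is a sum of modules $A\otimes\Div^{\alpha-1_J}$. This proves projectivity. For the inequalities we may assume $P$ is minimal, and those for $\Xi_I$ then follow from Lemma~\ref{lem:res}.

Similarly, the part of $D\otimes_S\Th(A\otimes\Div^\alpha)$ of $S$-degree zero is a sum of modules $A\otimes\Div^{\alpha-1_J}$ with $|J|\ge d$. Such a $J$ is not contained in $[d-1]$. Hence
\[
|\alpha-1_J|\le|\alpha|-d\quad\text{and}\quad\tau_{d-1}(\alpha-1_J)\le\tau_{d-1}(\alpha)-1.
\]
The first inequality offsets the shift in \eqref{eq:cech}, so Lemma~\ref{lem:res} gives both bounds for $\Xi P$.
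\end{proof}

\subsection{Torsion complexes}\label{ss:torsion}
Call a complex of projectives $X$ \emph{torsion} if $\Sh^\infty_{e_a}X$ is acyclic for every $a\in[d]$. The next proposition is the main technical step.

\begin{proposition}\label{prop:torsion}
Let $X$ be a torsion complex with $\reg_d(X)\le b$, where $b\in\bN$. Then
\[
\deg H_i(X)\le 2b+d\tbinom{b+1}{2}+i\qquad\text{for all }i\le0.
\]
\end{proposition}

We may assume that $X$ is minimal. Then $X_i$ is generated in degrees $\le b+i$ for $i\le d$. In particular $X_i=0$ for $i<-b$.

\begin{lemma}\label{lem:vanish}
We have $H_i(\Th_jX)=0$ whenever $i\le0$ and $j>b+i$.
\end{lemma}
\begin{proof}
Each $\Sh^\infty_{e_a}X$ is a bounded below acyclic complex of projectives, and so is contractible. By Proposition~\ref{prop:smodule}(c), the complex $(\Th X)[e_I^{-1}]$ is acyclic for $I\ne\varnothing$. Thus $\check C(X)\to\Th X$ is a quasi-isomorphism. By \eqref{eq:cech}, $H_i(\Th X)$ is a subquotient of $D\otimes_S\Th X_{i+d}$. For $i\le0$, the $S$-module $\Th X_{i+d}$ is generated in $S$-degrees $\le b+i+d$. So this tensor product lives in $S$-degrees $\le b+i$.
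\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Put $g_{-b-1}=b-1$, and $g_i=g_{i-1}+1+d(b+i)$ for $-b\le i\le0$. This sequence increases to $g_0=2b+d\binom{b+1}{2}$. Write $H_i=H_i(X)$. We show that $\deg H_i\le g_i+i$ for $-b\le i\le0$, by induction on $i$.

By the induction hypothesis and Lemma~\ref{lem:bounded}, the complex $Y=\tr_{\le i-1}X$ has regularity at most $g_{i-1}$. The exact sequence
\[
\Tor_{i+1}^A(k,Y)\to\Tor_0^A(k,H_i)\to\Tor_i^A(k,X)
\]
then gives $t_0(H_i)\le g_{i-1}+i+1$.

Suppose $(H_i)_m\ne0$ for some $m>g_i+i$, and choose a simple quotient $L$ of this representation. Then $L$ is a quotient of $A_{m-n}\otimes(H_i)_n$ for some $n\le t_0(H_i)$, and $m-n>d(b+i)$. Now $A_{m-n}$ is the sum of the $\lw^\alpha$ with $\alpha\in\bN^d$ and $|\alpha|=m-n$. Each such $\alpha$ has an entry greater than $b+i$. So $L$ is a quotient of some $\lw^j\otimes W$ with $j>b+i$. By Lemma~\ref{lem:theta}(e) and right exactness, $\Th_j((H_i)_m)\ne0$.

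Let $K$ be the degree $m$ part of $X$. By induction, $K$ has no homology of index less than $i$. Its terms are $\Th_j$-acyclic by Lemma~\ref{lem:theta}(d). Therefore $H_i(\Th_jK)=\Th_j(H_i(K))\ne0$. As $\Th_jK$ is a summand of the complex of representations $\Th_jX$, this contradicts Lemma~\ref{lem:vanish}.
\end{proof}

\subsection{Proof of the regularity theorem}
To make the induction on $d$ work, we bound the tail along with the regularity. Given $N\in\bN$, put $f_0=N$ and
\[
f_d=2b+d\tbinom{b+1}{2},\qquad\text{where }b=f_{d-1}+d.
\]

\begin{theorem}\label{thm:tail}
Let $d\ge0$, and let $M$ be an $A$-module with $\reg_d(M)\le N$. Then $\reg(M)\le f_d$ and $\tail_d(M)\le f_d$.
\end{theorem}
\begin{proof}
If $d=0$, then $M$ is a representation of degree at most $N$, and the claim is clear. Let $d\ge1$, and put $f=f_{d-1}$ and $b=f+d$. Choose a projective resolution $P\to M$. Proposition~\ref{prop:infshift} and the induction hypothesis give
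\begin{equation}\label{eq:ind}
\reg(\Sh^\infty_{e_a}P)\le f\quad\text{and}\quad\tail_{d-1}(\Sh^\infty_{e_a}P)\le f\qquad\text{for all }a\in[d].
\end{equation}

Let $X=\Xi^{f+1}P$. By \eqref{eq:ind} and Lemma~\ref{lem:xi}, the complex $\Sh^\infty_{e_a}X\cong\Xi^{f+1}\Sh^\infty_{e_a}P$ has $\tail_{d-1}<0$, and so is acyclic. Thus $X$ is torsion.

We have an exact sequence $0\to K\to X\to P\to0$, where $K$ has a finite filtration with quotients $\Xi_I\Xi^uP[-|I|]$ for $I\ne\varnothing$ and $0\le u\le f$. If $a\in I$, then $\Xi_I\Xi^uP$ is a summand of $\Xi_I\Xi^u\Sh^\infty_{e_a}P$ by Proposition~\ref{prop:smodule}(b) and (c). So \eqref{eq:ind} and Lemma~\ref{lem:xi} give
\[
\reg(K)\le f+d=b,\qquad\tail_d(K)\le\tail_{d-1}(K)\le f.
\]
Since $N\le b$, it follows that $\reg_d(X)\le b$. By Proposition~\ref{prop:torsion} and Lemma~\ref{lem:bounded}, the complex $Y=\tr_{\le0}X$ satisfies $\reg(Y)\le f_d$ and $\tail_d(Y)\le f_d$.

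The map $X\to M$ factors through $Y$, because $M$ is concentrated in homological degree zero. So in the exact sequence
\[
\Ext^{i-1}_A(K,L_\lambda)\to\Ext^i_A(M,L_\lambda)\to\Ext^i_A(X,L_\lambda),
\]
the second map factors through $\Ext^i_A(Y,L_\lambda)$. If the middle term is nonzero, then so is one of $\Ext^{i-1}_A(K,L_\lambda)$ and $\Ext^i_A(Y,L_\lambda)$. In either case $|\lambda|-i\le f_d$ and $\tau_d(\lambda)\le f_d$. Lemma~\ref{lem:res}(a) finishes the proof.
\end{proof}

The next example shows that $t_d$ cannot be omitted.

\begin{proposition}\label{prop:optimal}
For each $n\in\bN$, there is a finite length $A$-module $M$ with $\reg_{d-1}(M)=0$ and $t_d(M)\ge n+d$.
\end{proposition}
\begin{proof}
For $d=1$, take $A/\fm^{n+1}$. Let $d\ge2$. Let $\bP$ be the projective space of rank one quotients of $E$, with tautological sequence $0\to\mathcal U\to E\otimes\cO\to\cO(1)\to0$. Consider the sheaf of $A$-modules
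\[
\mathcal B=\cO(-n-d)\otimes\lw(\cO(1)\otimes\bV)=\bigoplus_m\cO(m-n-d)\otimes\lw^m.
\]
Let $C$ be its \v{C}ech complex, indexed so that $H_i(C)=H^{d-1-i}(\bP,\mathcal B)$. There are two nonzero homology modules. The module $M=H_0(C)$ has finite length and lives in degrees $0,\ldots,n$. The module $M'=H_{d-1}(C)$ begins in degree $n+d$.

The Cartan resolution for $\mathcal U$ gives
\[
\Tor_i^A(k,C)_m=H^{d-1+m-i}\big(\bP,\cO(-n-d)\otimes\Div^m(\mathcal U\otimes\bV)\big),
\]
which vanishes for $m>i$. Both claims now follow from the exact sequence
\[
\Tor_i^A(k,C)\to\Tor_i^A(k,M)\to\Tor^A_{i-d}(k,M')\to\Tor^A_{i-1}(k,C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_d=(d+1)(f_d+d+4)$, so that $u_0=N+4$. For $d\ge1$ and $b=f_{d-1}+d\ge1$, we have $u_{d-1}=d(b+3)$ and
\[
f_d+d+4=\tfrac d2b^2+(2+\tfrac d2)b+d+4\le\tfrac d2(b+3)^2.
\]
Hence $u_d\le u_{d-1}^2$, and so $f_d\le(N+4)^{2^d}$. The bound now follows from Theorem~\ref{thm:tail}. The other two assertions follow from Propositions~\ref{prop:noeth} and~\ref{prop:optimal}.
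\end{proof}

\section{Linear bounds and local cohomology}\label{s:linear}
\subsection{Characteristic zero}
Here $\Th$ is exact, and Hilbert's syzygy theorem can replace most of Section~\ref{s:main}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}(a)]
We may assume that $n=\max(t_0,\ldots,t_d)$ is finite. Let $P=A\otimes W_\bullet$ be the minimal resolution of $M$, so that $W_i=\Tor_i^A(k,M)$. Then $\Th P$ is a free $S$-resolution of $\Th M$. Hence $k\otimes_S\Th P$ has no homology of index greater than $d$. Its part of $S$-degree $n+1$ is $A\otimes\Th_{n+1}W_\bullet$, whose terms of index at most $d$ vanish. So this complex is acyclic, and therefore contractible. Its reduction modulo $\fm$ is $\Th_{n+1}(k\otimes_AP)$, which has zero differential. Thus $\Th_{n+1}W_i=0$ for all $i$.

By Pieri's rule and Lemma~\ref{lem:theta}(e), every partition occurring in $W_i$ has at most $n$ rows. So if $(W_i)_{i+m}\ne0$, then its value on $k^n$ is nonzero. By the Cartan resolution, this value is a subquotient of $\Div^i(E\otimes k^n)\otimes M(k^n)_m$. Therefore $m\le\deg M(k^n)\le t_0+dn$.
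\end{proof}

\subsection{Rank varieties}\label{ss:rank}
We return to arbitrary characteristic. From now on, $M$ is nonzero and finitely generated. Multiplication by an element $x\in E\otimes k^n$ makes $M(k^n)$ a cochain complex, whose cohomology we denote by $H^m(M(k^n),x)$. Let $\rho_n$ be the regularity of $M(k^n)$ over $A(k^n)$, so that $\reg(M)=\sup_n\rho_n$.

\begin{lemma}\label{lem:bgg}
Suppose $M(k^n)\ne0$.
\begin{enumerate}[label=(\alph*)]
\item There is an $x\in E\otimes k^n$, say of rank $r$, such that $H^m(M(k^n),x)\ne0$ for some $m\ge\rho_n+(d-r)(n-r)$.
\item If $x$ has rank $d$, then $H^m(M(k^n),x)=0$ for $m>\rho_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O$ be the coordinate ring of $E\otimes k^n$. The graded dual of the Cartan complex $\Div^\bullet(E\otimes k^n)\otimes M(k^n)$ is a bounded complex $F$ of finite free $O$-modules, with
\[
F_m=O\otimes M(k^n)_m^*,\qquad H_m(F)=\bigoplus_i\Tor_i^A(k,M)_{i+m}(k^n)^*.
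\]
So $\rho_n$ is the largest $m$ with $H_m(F)\ne0$. The fiber of $F$ at $x$ is dual to $(M(k^n),x)$.

(a) Let $\fp$ be a minimal prime of $H_{\rho_n}(F)$, with height $h$ and residue field $\kappa$. The corner of the hypertor spectral sequence gives
\[
H_{\rho_n+h}(F\otimes_O\kappa)=\Tor_h^{O_\fp}(H_{\rho_n}(F)_\fp,\kappa).
\]
This is the socle of a nonzero module of finite length, so it is nonzero. By semicontinuity, $H^{\rho_n+h}(M(k^n),x)\ne0$ at every closed point $x$ of $V(\fp)$. Choose such a point of maximal rank $r$. Then $V(\fp)$ lies in the variety of tensors of rank $\le r$, so $h\ge(d-r)(n-r)$.

(b) On a dense open set, the homology of $F$ is locally free and commutes with taking fibers. This set meets the tensors of rank $d$, which form a single $\GL_n$-orbit.
\end{proof}

Let $U\subset E$ be a subspace with basis $u_1,\ldots,u_r$, and put $x=\sum_cu_c\otimes y_c$. For any $A$-module $Q$, let $G_U^aQ$ be the sum of the $\Sh_\alpha Q$ with $\alpha\in\bN^r$ and $|\alpha|=a$. The differential $q\mapsto(-1)^{\deg q}xq$, where the degree is taken in $\bV$, makes $G_UQ$ a cochain complex of $A$-modules. We place $G^a_UQ$ in homological degree $-a$. Since $\lw(E\otimes k^r)$ has top degree $dr$, formula \eqref{eq:leibniz} and Lemma~\ref{lem:res}(b) give
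\begin{equation}\label{eq:G}
\reg_n(G_U^aM)\le\reg_n(M)-\max(0,a-dr).
\end{equation}
In particular $G_U^aM=0$ for $a>dr+t_0(M)$. Each $G_U^aM$ is finitely generated.

Tensoring the Cartan resolution of $A_U$ with $\Div^\beta$ and using (P1), we find that
\begin{equation}\label{eq:ext}
H^a(G_UQ)_\beta=\Ext^a_A(A_U\otimes\Div^\beta,Q).
\end{equation}

\begin{proposition}\label{prop:rank}
We have $\reg(M)\le\sup_U\reg_0(G_UM)$.
\end{proposition}
\begin{proof}
Take $x$ and $m$ as in Lemma~\ref{lem:bgg}(a). After a change of basis of $k^n$, we have $x=\sum_{c\le r}u_c\otimes y_c$ for a basis of some $U\subset E$. Then $H^a(G_UM)(k^{n-r})$ is nonzero in degree $m-a$ for some $a\ge0$.

For any $Q$, the module $H^0(G_UQ)$ is killed by $U\otimes\bV$, as one sees by specializing $y_c$ to a vector of $\bV$. If $Q$ is injective, then $G_UQ$ has no other cohomology, by \eqref{eq:ext}. Apply $H^0G_U$ to an injective resolution of $M$ and truncate. This gives a bounded complex $Y$ of $A_U$-modules that is quasi-isomorphic to $G_UM$.

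The algebra map $A\to A_U$ has a section, so $\Tor^{A_U}_i(k,Y)$ is a summand of $\Tor^A_i(k,Y)$. By Lemma~\ref{lem:res}(b) for $A_U$, the module $H^a(G_UM)$ is therefore a subquotient of some $A_U\otimes W$ with $\deg W\le\reg_0(G_UM)-a$. The top degree of $A_U(k^{n-r})$ is $(d-r)(n-r)$. Hence
\[
\rho_n+(d-r)(n-r)\le m\le(d-r)(n-r)+\reg_0(G_UM).
\]
Thus $\rho_n\le\reg_0(G_UM)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
We bound $\reg_0(G_UM)$ for each $U$. The complex $G_UM$ is filtered by the $G_U^aM[-a]$ with $a\le d^2+t_0$. By \eqref{eq:G},
\[
\reg_0(G_U^aM[-a])=\reg_a(G_U^aM)+a\le\reg_a(M)+d^2.
\]
This proves the first bound.

For the second, put $B=\reg_{d^2}(M)+d^2(t_0+1)-1$ and induct on $t_0$. If $U=0$, then $\reg_0(G_UM)=t_0\le B$. So assume $r\ge1$. If $c\ge1$ and $G_U^{dr+c}M\ne0$, then \eqref{eq:G} and the induction hypothesis give
\[
\reg(G_U^{dr+c}M)+dr+c\le\reg_{d^2}(M)+d^2(t_0-c+1)-1+dr\le B.
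\]

It remains to treat the quotient complex $G'M=(G_U^0M\to\cdots\to G_U^{dr}M)$. For projective $W$, the complex $G_U(A\otimes W)$ is the tensor product of $A\otimes W(k^r\oplus\bV)$ with the exact complex $(\lw(E\otimes k^r),x)$. So $G'(A\otimes W)$ has cohomology only in degree $dr$, where it equals
\[
\bigoplus_{\gamma\in\bN^r}A\otimes\Omega_{dr-|\gamma|}\otimes\Sh_\gamma W,\qquad\Omega=\lw(E\otimes k^r)/(x).
\]
As $\Omega_{dr}=0$, this is a projective module generated in degrees $\le\deg W-1$. Applying this to the minimal resolution of $M$, we obtain a projective resolution of $G'M[dr]$. It shows that $\reg_0(G'M)\le\reg_{dr}(M)-1+dr\le B$.
\end{proof}

\subsection{The shift theorem}
For $d=1$, flatness is equivalent to the vanishing of local cohomology. In the latter form, the shift theorem holds for every $d$, with an explicit range.

\begin{theorem}[Effective Shift Theorem]\label{thm:shift}
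Let $M$ be a nonzero finitely generated $A$-module of regularity $\rho$. Then $\rR^i\Gamma(M)$ has finite length and degree at most $\rho-i$ for all $i$. Moreover, $\rR\Gamma(\Sh^nM)=0$ for all $n>\rho$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bgg}(b) and \eqref{eq:ext} with $U=E$, we have
\begin{equation}\label{eq:bass}
\Ext^a_A(\Div^\beta,M)=H^a(G_EM)_\beta=0\qquad\text{if }a+|\beta|>\rho.
\end{equation}
The representation $A_s$ has projective dimension at most $s$. This follows by induction from the degree $s$ part of the Cartan resolution of $k$. So $A_s\otimes\Div^\beta$ has a resolution of length at most $s$ by projective representations of degree $s+|\beta|$. By \eqref{eq:bass}, the group $\Ext^i_A(A_s\otimes\Div^\beta,M)$ vanishes if $i+|\beta|>\rho$ or $s>\rho$. It is always finite-dimensional. The first assertion now follows by d\'evissage from the formula
\[
\rR^i\Gamma(M)_\beta=\colim_s\Ext^i_A(A/\fm^s\otimes\Div^\beta,M).
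\]
If $n>\rho$, then $G_E\Sh^nM\cong\Sh^nG_EM$ is acyclic by \eqref{eq:bass}. So all the groups $\Ext_A^a(\Div^\beta,\Sh^nM)$ vanish, and the same d\'evissage gives $\rR\Gamma(\Sh^nM)=0$.
\end{proof}

We close with the consequences in the setting of \cite{G1}. The analogues of (a) and (c) for $\FI$-modules are the theorems of \cite{CE} and \cite{NSS}.

\begin{corollary}\label{cor:done}
Assume $d=1$ and $k$ has positive characteristic. Let $M$ be a nonzero finitely generated $A$-module.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is not flat, then $\reg(M)\le t_0(M)+t_1(M)-1$. Equality holds for $A/\fm^n$ with $n\ge1$.
\item The module $\Sh^n(M)$ is flat for all $n>\reg(M)$.
\item $\reg(M)=\max\big(t_0(M),\ \max_i(\deg\rR^i\Gamma(M)+i)\big)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Write $t_i=t_i(M)$, and note that $t_1\ge1$. Let $M'\subset M$ be generated by the elements of degree less than $t_1$. The long exact sequence gives $t_1(M/M')\le t_1$. But $M/M'$ lives in degrees $\ge t_1$, so its $\Tor_1$ lives in degrees $>t_1$. Hence $M/M'$ is flat by Theorem~\ref{thm:G}(b), and $t_i(M')=t_i$ for $i\ge1$. Now $\reg_1(M')=t_1-1$ and $t_0(M')\le t_0$, so Theorem~\ref{thm:linear}(b) gives $\reg(M')\le t_0+t_1-1$. The same bound follows for $M$. The module $A/\fm^n$ has $t_0=0$ and $t_1=n$, so it attains the bound.

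(b) Combine Theorem~\ref{thm:shift} with Theorem~\ref{thm:G}(b).

(c) The inequality $\ge$ follows from Theorem~\ref{thm:shift}. The inequality $\le$ follows from Theorem~\ref{thm:G}(c) and Lemma~\ref{lem:bounded}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAH} A.~Aramova, L.~L.~Avramov, J.~Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{CE} T.~Church, J.~S.~Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017).
\bibitem{CEF} T.~Church, J.~S.~Ellenberg, B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015).
\bibitem{FS} E.~M.~Friedlander, A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).
\bibitem{GL} W.~L.~Gan, L.~Li, \emph{Asymptotic behaviors of representations of graded categories with inductive functors}, arXiv:1705.00882.
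\bibitem{G1} K.~Ganapathy, \emph{GL-algebras in positive characteristic I: the exterior algebra}, arXiv:2203.03693.
\bibitem{G2} K.~Ganapathy, \emph{GL-algebras in positive characteristic II: the polynomial ring}.
\bibitem{G3} K.~Ganapathy, \emph{GL-algebras in positive characteristic III: the divided power algebra}, arXiv:2608.00982.
\bibitem{G4} K.~Ganapathy, \emph{Axiomatics for generic categories in positive characteristic}, arXiv:2609.00302.
\bibitem{Green} J.~A.~Green, \emph{Polynomial representations of $\mathrm{GL}_n$}, Lecture Notes in Math. 830, Springer, 1980.
\bibitem{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Nagpal} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.
\bibitem{NSS} R.~Nagpal, S.~V~Sam, A.~Snowden, \emph{Regularity of FI-modules and local cohomology}, arXiv:1703.06832.
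\bibitem{SStca} S.~V~Sam, A.~Snowden, \emph{Introduction to twisted commutative algebras}, arXiv:1209.5122.
\bibitem{SSgrob} S.~V~Sam, A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017).
\bibitem{SSgl} S.~V~Sam, A.~Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables.~II}, arXiv:1703.04516.
\bibitem{SSreg} S.~V~Sam, A.~Snowden, \emph{Regularity bounds for twisted commutative algebras}, arXiv:1704.01630.
\end{thebibliography}
\end{document}
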